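\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[noend]{algorithmic}

\newcommand{\SameRes}{\mathcal{S}}
\newcommand{\DiffRes}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\UnRes}{\mathcal{U}}
\newcommand{\FullRef}{\mathcal{F}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\DeclareMathOperator{\pa}{\textit{pa}}
\DeclareMathOperator{\lca}{lca}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Comparing Partially Resolved Trees by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bansal, Dong, and Fern\'andez-Baca
that the parametric triplet distance between two rooted phylogenies on $n$
taxa can be computed in $O(n^2)$ time. The proof counts the triplets on which
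the trees conflict. Each pair of nodes, one from each tree, contributes a
product of three set sizes, whatever the degrees of the nodes. Unresolved
triplets are never examined, and there is no case analysis or
inclusion--exclusion.

We also give short proofs of three companion theorems. Their quadratic-time
$2$-approximation of parametric quartet distance follows from the fact that a
path has one more node than it has edges. Their theorems on median trees and
Hausdorff distance follow by refining a tree at random.
\end{abstract}

\section{Introduction}

A phylogeny is a tree whose leaves are a set of species and whose branching
records their history. Two rooted phylogenies can be compared by looking at
how they arrange each \emph{triplet} of species, and two unrooted ones by
looking at each \emph{quartet}. When the trees have nodes of high degree, a
triplet or quartet may be resolved in one tree and unresolved in the other.
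The \emph{parametric distance} $d^{(p)}$ of Bansal, Dong, and
Fern\'andez-Baca~\cite{BDF} charges $p\in[0,1]$ for such a difference and $1$
for a conflict between two resolutions.

The main algorithmic theorem of~\cite{BDF} says that parametric triplet
distance can be computed in $O(n^2)$ time for trees of arbitrary degree. The
original proof takes ten lemmas, and its hardest step is to count the triplets
that are unresolved in one of the trees. Later proofs are shorter, but the
simplest one we know~\cite{BM} must still count the triplets that are
unresolved in both. This paper shows that neither count is needed.

\paragraph{Our contributions.}
Our main result is a new proof of this theorem~\cite[Theorem~7.1]{BDF}, for
all $p$ and all degrees. For a non-root node $u$, let $A_u$ be the set of
leaves below $u$, and let $B_u$ be the set of leaves below the siblings of
$u$. Then the number of triplets on which two trees conflict is
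\[
\sum_{u,v} |A_u\cap A_v|\cdot|A_u\cap B_v|\cdot|B_u\cap A_v|,
\]
where $u$ and $v$ range over the non-root nodes of the first and second tree.
A similar sum counts the triplets that the trees resolve identically, and the
distance follows. The whole argument is one counting lemma and a double loop.

We then reprove the corresponding theorem for unrooted
trees~\cite[Theorem~8.1]{BDF}, which gives a quadratic-time $2$-approximation
for $p\ge 1/2$. The original proof uses nine lemmas together with an algorithm
of Christiansen et al.~\cite{CMPRS}. We replace all of these by one identity,
which expresses $d^{(1/2)}$ as a signed sum of squares. Finally, we obtain the
median theorem and the Hausdorff equivalence
theorem~\cite[Theorems~5.2 and~6.1]{BDF} from a single expectation. None of our
proofs relies on a cited result.

\paragraph{Related work.}
Critchlow, Pearl, and Qian~\cite{CPQ} computed the triplet distance between
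binary trees in quadratic time. Sand et al.~\cite{SBFPM} did so by coloring
the two subtrees of a node of one tree and counting colored leaves in the
other. For arbitrary degrees, Brodal et al.~\cite{BFMPS} compute parametric
triplet distance in $O(n\log n)$ time using a hierarchical decomposition.
Jansson and Rajaby~\cite{JR} and Brodal and Mampentzidis~\cite{BM} gave more
practical near-linear algorithms. For quartets, Dudek and
Gawrychowski~\cite{DG} compute the distance exactly in $O(n^{1.48})$ time. Our
aim is a simpler proof, and we do not improve these running times.

The closest earlier proof is the quadratic algorithm
of~\cite[Section~4.1]{BM}. It anchors triplets in edges and colors the leaves
with four colors. It then scans the children of each node while maintaining
counts of multicolored pairs and triples. These yield the numbers of shared
resolved and shared unresolved triplets, from which $d^{(p)}$ can be
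recovered. We keep the ideas of anchoring in edges and of making one pass over
the second tree for each edge of the first. Counting conflicts lets us drop the
pair and triple counters and store just two leaf counts per node.

Two of our formulas have close precedents. For binary trees, our
formula~\eqref{eq:S} for shared resolved triplets is that of~\cite{SBFPM}, and
Jansson and Rajaby~\cite{JR} treat these triplets in much the same way for
higher degrees. We do not claim it as new. Weller~\cite{Weller} lists the
conflicts at the roots of two binary trees as products of three sets. The
simplification here comes from formula~\eqref{eq:D}, which counts all
conflicts by such products and holds for all degrees.

Counting a subtree as its nodes minus its edges is a standard use of the Euler
characteristic. Gr\"unewald and Huang~\cite{GH} use a closely related count,
edges minus paths of length two, to express the quartet covariance of two
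trees. Our random refinement is an instance of the familiar argument that a
random tree matches a given quartet topology with probability $1/3$;
see~\cite{BD}. It performs at once the averaging that~\cite{BDF} carries out
one edge at a time.

\paragraph{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:dist} contain the definitions. The main
theorem is proved in Section~\ref{sec:triplet}. Section~\ref{sec:quartet}
treats quartets, and Section~\ref{sec:random} treats median trees and Hausdorff
distance. These three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Phylogenies.}
All trees have leaf set $[n]=\{1,\dots,n\}$, whose elements are called
\emph{taxa}. In a \emph{rooted phylogeny} ($n\ge3$), each internal node has two
or more children. In an \emph{unrooted phylogeny} ($n\ge4$), each internal node
has three or more neighbors. In both cases there are fewer than $2n$ nodes. A
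phylogeny is \emph{fully resolved} if these minimum degrees are attained at
every internal node. A \emph{full refinement} of $T$ is a fully resolved
phylogeny from which $T$ arises by contracting edges between internal nodes.
The set of full refinements is denoted $\FullRef(T)$. In a rooted tree,
$\pa(u)$ is the parent of $u$, $\lca$ stands for least common ancestor, and
every node is considered to be below itself.

Let $a,b,c,d$ be distinct taxa. A rooted phylogeny \emph{displays} $ab|c$ if
$a$ and $b$ are below the same child of $\lca(a,b,c)$. An unrooted phylogeny
\emph{displays} $ab|cd$ if the path from $a$ to $b$ and the path from $c$ to
$d$ have no node in common. We identify $ab|c$ with $ba|c$, and $ab|cd$ with
$ba|cd$ and $cd|ab$. Thus each set of three (four) taxa, called a
\emph{triplet} (\emph{quartet}), has three possible \emph{resolutions}. A tree
displays at most one of them. The triplet (quartet) is \emph{resolved} in the
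tree if one is displayed, and \emph{unresolved} otherwise.

\paragraph{Model of computation.}
As in~\cite{BDF}, arithmetic operations take constant time. Our algorithms work
with $O(\log n)$-bit integers until their final step, which is the only one to
involve $p$.

\section{Distance measures for phylogenies}\label{sec:dist}

The definitions in this section are those of~\cite{BDF}. Two rooted (unrooted)
phylogenies $T_1,T_2$ divide the triplets (quartets) into five classes:
\begin{description}
\item[$\SameRes(T_1,T_2)$:] those resolved in both trees, in the same way;
\item[$\DiffRes(T_1,T_2)$:] those resolved in both trees, in different ways;
\item[$\Res_1(T_1,T_2)$, $\Res_2(T_1,T_2)$:] those resolved only in $T_1$, and
only in $T_2$, respectively;
\item[$\UnRes(T_1,T_2)$:] those resolved in neither tree.
\end{description}
We omit the arguments when they are $T_1,T_2$. For $p\in[0,1]$, the
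\emph{parametric triplet (quartet) distance} is
\[
d^{(p)}(T_1,T_2)=|\DiffRes|+p\,(|\Res_1|+|\Res_2|).
\]
For fully resolved trees it does not depend on $p$, and we write it as $d$. The
\emph{Hausdorff distance} is
\[
\dH(T_1,T_2)=\max\Big\{
\max_{t_1\in\FullRef(T_1)}\min_{t_2\in\FullRef(T_2)}d(t_1,t_2),\;
\max_{t_2\in\FullRef(T_2)}\min_{t_1\in\FullRef(T_1)}d(t_1,t_2)\Big\}.
\]

\paragraph{Aggregating phylogenies.}
A \emph{profile} $\Prof$ is a list $\Prof(1),\dots,\Prof(k)$ of phylogenies,
all rooted or all unrooted. A \emph{median} of $\Prof$ is a phylogeny $T$ of the
same kind that minimizes $d^{(p)}(T,\Prof)=\sum_i d^{(p)}(T,\Prof(i))$.

\section{Computing parametric triplet distance}\label{sec:triplet}

In this section we prove the main theorem.

\begin{theorem}\label{thm:triplet}
For any rooted phylogenies $T_1,T_2$ on $n$ taxa and any $p\in[0,1]$, the
distance $d^{(p)}(T_1,T_2)$ can be computed in $O(n^2)$ time and $O(n)$ space.
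\end{theorem}

Let $R(T)$ be the set of triplets resolved in $T$. Since
$|\Res_i|=|R(T_i)|-|\SameRes|-|\DiffRes|$, we have
\begin{equation}\label{eq:dp}
d^{(p)}(T_1,T_2)=|\DiffRes|
+p\,\big(|R(T_1)|+|R(T_2)|-2|\SameRes|-2|\DiffRes|\big).
\end{equation}
For each node $u$, let $A_u$ be the set of leaves below $u$. If $u$ is not the
root, let $B_u=A_{\pa(u)}\setminus A_u$. The next lemma gives every term
of~\eqref{eq:dp}.

\begin{lemma}\label{lem:count}
With $u$ ranging over the non-root nodes of $T_1$ and $v$ over those of $T_2$,
\begin{align}
|R(T_1)|&=\sum_u\binom{|A_u|}{2}\,|B_u|
\qquad\text{(and likewise for $T_2$)},\label{eq:R}\\
|\SameRes|&=\sum_{u,v}\binom{|A_u\cap A_v|}{2}\,|B_u\cap B_v|,\label{eq:S}\\
|\DiffRes|&=\sum_{u,v}|A_u\cap A_v|\cdot|A_u\cap B_v|\cdot|B_u\cap A_v|.
\label{eq:D}
\end{align}
\end{lemma}

\begin{proof}
The condition ``$a,b\in A_u$ and $c\in B_u$'' says precisely that $u$ is a child
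of $\lca(a,b,c)$ with both $a$ and $b$ below it. So, for distinct $a,b,c$, it
holds for exactly one $u$ if the tree displays $ab|c$, and for no $u$
otherwise. Applying this to one tree gives~\eqref{eq:R}, and applying it to
both gives~\eqref{eq:S}.

The pairs in two different resolutions of a triplet have exactly one taxon in
common. Hence each triplet in $\DiffRes$ has exactly one ordering $(a,b,c)$ such
that $T_1$ displays $ab|c$ and $T_2$ displays $ac|b$. By the first paragraph,
an ordered triple has this property if and only if
\[
a\in A_u\cap A_v,\qquad b\in A_u\cap B_v,\qquad c\in B_u\cap A_v
\]
for some pair $(u,v)$, and that pair is unique. (The three sets are disjoint,
so $a,b,c$ are automatically distinct.) This gives~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triplet}]
One postorder traversal of each tree evaluates~\eqref{eq:R}. Now fix $u$ and
mark the taxa of $A_u$ and of $B_u$. One postorder traversal of $T_2$ gives
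$\alpha(v)=|A_u\cap A_v|$ and $\beta(v)=|B_u\cap A_v|$ for all nodes $v$ of
$T_2$. For non-root $v$,
\[
|A_u\cap B_v|=\alpha(\pa(v))-\alpha(v),\qquad
|B_u\cap B_v|=\beta(\pa(v))-\beta(v).
\]
Thus all terms of~\eqref{eq:S} and~\eqref{eq:D} that involve $u$ are summed in
$O(n)$ time and space. Repeat this for the $O(n)$ choices of $u$, reusing the
space, and apply~\eqref{eq:dp}.
\end{proof}

The complete algorithm appears in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\begin{algorithmic}[1]
\STATE $S\gets0$; $D\gets0$
\FOR{each non-root node $u$ of $T_1$}
\STATE Count the taxa of $A_u$ and of $B_u$ below each node $v$ of $T_2$,
giving $\alpha(v)$ and $\beta(v)$.
\FOR{each non-root node $v$ of $T_2$}
\STATE $S\gets S+\binom{\alpha(v)}{2}\cdot\big(\beta(\pa(v))-\beta(v)\big)$
\STATE $D\gets D+\alpha(v)\cdot\big(\alpha(\pa(v))-\alpha(v)\big)\cdot\beta(v)$
\ENDFOR
\ENDFOR
\STATE \textbf{return} $D+p\,(|R(T_1)|+|R(T_2)|-2S-2D)$, with $|R(T_i)|$
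from~\eqref{eq:R}.
\end{algorithmic}
\caption{Computing $d^{(p)}(T_1,T_2)$ for rooted trees}\label{fig:alg}
\end{figure}

\section{Approximating parametric quartet distance}\label{sec:quartet}

We now turn to unrooted trees and prove the following.

\begin{theorem}\label{thm:quartet}
For any unrooted phylogenies $T_1,T_2$ on $n$ taxa, $d^{(1/2)}(T_1,T_2)$ can be
computed exactly in $O(n^2)$ time. For $p\in[1/2,1]$, the value
$z=2p\,d^{(1/2)}(T_1,T_2)$ satisfies
\[
d^{(p)}(T_1,T_2)\le z\le 2p\,d^{(p)}(T_1,T_2)\le 2\,d^{(p)}(T_1,T_2).
\]
\end{theorem}

We first need some notation. A \emph{cell} of a tree is an internal node or an
edge joining two internal nodes. Put $\varepsilon(x)=1$ if the cell $x$ is a
node and $\varepsilon(x)=-1$ if it is an edge. Deleting $x$ partitions the taxa
into \emph{blocks}, one for each remaining component. We say that $x$
\emph{separates} the pair $(a,b)$ if $a$ and $b$ are in different blocks; that
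is, if $x$ lies on the path from $a$ to $b$.

Let $T,T'$ be unrooted phylogenies, possibly equal. For cells $x$ of $T$ and $y$
of $T'$, let $N(x,y)$ be the number of ordered pairs of taxa separated by both.
Define
\[
K(T,T')=\sum_{x,y}\varepsilon(x)\,\varepsilon(y)\,N(x,y)^2 .
\]

\begin{lemma}\label{lem:squares}
$16\,d^{(1/2)}(T_1,T_2)=K(T_1,T_1)-2K(T_1,T_2)+K(T_2,T_2)$.
\end{lemma}

\begin{proof}
For $q=(a,b,c,d)\in[n]^4$, let $\chi_T(q)$ be the sum of $\varepsilon(x)$ over
the cells $x$ of $T$ that separate both $(a,b)$ and $(c,d)$. Exchanging the
order of summation gives $\sum_q\chi_T(q)\chi_{T'}(q)=K(T,T')$. The right side
of the lemma is therefore
\begin{equation}\label{eq:squares}
\sum_{q\in[n]^4}\big(\chi_{T_1}(q)-\chi_{T_2}(q)\big)^2 .
\end{equation}

The cells counted by $\chi_T(q)$ are those common to two paths. If there are
any, they form a path, possibly a single node, which has one more node than it
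has edges. So $\chi_T(q)$ is $1$ if the path from $a$ to $b$ and the path from
$c$ to $d$ share an internal node, and $0$ otherwise.

If $q$ has a repeated entry, this value does not depend on $T$. It is $0$ when
$a=b$ or $c=d$. Otherwise it is $1$, because the paths share a leaf and hence
also its neighbor. If the entries of $q$ are distinct, then $\chi_T(q)=0$
exactly when $T$ displays $ab|cd$. Each resolution $ab|cd$ corresponds to eight
tuples $q$. Thus~\eqref{eq:squares} is eight times the number of resolutions
displayed by exactly one of the two trees. That number is
$2|\DiffRes|+|\Res_1|+|\Res_2|=2\,d^{(1/2)}(T_1,T_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartet}]
The inequalities hold because $z=2p|\DiffRes|+p(|\Res_1|+|\Res_2|)$ and
$1\le2p\le2$. By Lemma~\ref{lem:squares}, it remains to compute $K(T,T')$ in
$O(n^2)$ time. With $A$ ranging over the blocks of $x$ and $B$ over the blocks
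of $y$, inclusion--exclusion gives
\begin{equation}\label{eq:N}
N(x,y)=n^2-\sum_A|A|^2-\sum_B|B|^2+\sum_{A,B}|A\cap B|^2 .
\end{equation}

Let $k_x$ be the number of blocks of $x$. This is the degree of $x$ for a node
and $2$ for an edge, so $\sum_xk_x=O(n)$. Every block is the set of taxa on one
side of an edge. Root $T'$ at an internal node. For a fixed block $A$ of $T$,
one postorder traversal of $T'$ counts the taxa of $A$ below each edge, and
subtracting from $|A|$ counts those on the other side. Hence all the values
$|A|$, $|B|$, and $|A\cap B|$ can be tabulated in $O(n^2)$ time.
Then~\eqref{eq:N} takes $O(k_xk_y)$ time to evaluate, and
$\sum_{x,y}k_xk_y=O(n^2)$.
\end{proof}

\section{Median trees and Hausdorff distance}\label{sec:random}

The two theorems of this section hold for both rooted and unrooted trees.

\begin{theorem}\label{thm:median}
If $p\ge2/3$, every profile of fully resolved trees has a fully resolved median.
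\end{theorem}

\begin{theorem}\label{thm:haus}
Let $p\in(0,1]$ and $\beta>0$. If
$|\UnRes|\le\beta\,(|\DiffRes|+|\Res_1|+|\Res_2|)$, then
\[
\frac13\,d^{(p)}(T_1,T_2)\le\dH(T_1,T_2)\le\frac{1+\beta}{p}\,d^{(p)}(T_1,T_2).
\]
\end{theorem}

Both rest on one construction. For each internal node $v$ of a rooted (unrooted)
phylogeny $T$, choose uniformly at random a fully resolved rooted (unrooted)
tree whose leaves are the children (neighbors) of $v$. Substitute this tree for
$v$ and its edges to them. The result $t\in\FullRef(T)$ is called a
\emph{random refinement} of $T$.

\begin{lemma}\label{lem:random}
If $t$ is a random refinement of $T$, then for every phylogeny $T'$,
\[
E\big(|\DiffRes(t,T')|\big)=|\DiffRes(T,T')|+\tfrac23\,|\Res_2(T,T')|.
\]
\end{lemma}

\begin{proof}
A triplet (quartet) that is resolved in $T$ keeps its resolution in $t$. One
that is unresolved has its taxa in the subtrees of three different children
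(four different neighbors) of some node $v$. Its resolution in $t$ is that of
these children (neighbors) in the tree chosen at $v$. The distribution of that
tree is invariant under permutations of its leaves, so the three resolutions
are equally likely. Now apply linearity of expectation to the triplets
(quartets) resolved in $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let $T$ be a median of $\Prof$, and let $t$ be a random refinement of $T$. Since
$t$ and each $\Prof(i)$ are fully resolved,
$d^{(p)}(t,\Prof(i))=|\DiffRes(t,\Prof(i))|$. By Lemma~\ref{lem:random} and
$p\ge2/3$, the expectation of this quantity is at most $d^{(p)}(T,\Prof(i))$.
Summing over $i$ shows that some outcome $t$ has
$d^{(p)}(t,\Prof)\le d^{(p)}(T,\Prof)$, and so is a median.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haus}]
If $t_1\in\FullRef(T_1)$ and $t_2\in\FullRef(T_2)$, then
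$d(t_1,t_2)\ge|\DiffRes(t_1,T_2)|$. Taking $t_1$ to be a random refinement,
Lemma~\ref{lem:random} gives $\dH\ge|\DiffRes|+\frac23|\Res_2|$. By symmetry,
$\dH\ge|\DiffRes|+\frac23|\Res_1|$. The average of these two bounds is at least
$\frac13d^{(p)}$. For the upper bound, any $t_1$ and $t_2$ agree on all of
$\SameRes$, so
\[
\dH\le|\DiffRes|+|\Res_1|+|\Res_2|+|\UnRes|
\le(1+\beta)\,d^{(1)}\le\frac{1+\beta}{p}\,d^{(p)}.\qedhere
\]
\end{proof}

\section{Discussion}

High degrees cause no difficulty in Lemma~\ref{lem:count} because a resolved
triplet never needs to distinguish among the siblings of a node. They can all
be merged into the single set $B_u$. An unresolved triplet involves three
different children of a node, so counting such triplets calls for more
bookkeeping. For quartets, we computed only $d^{(1/2)}$ exactly. Any other value
of $p$ would also determine $|\DiffRes|$, and with it the usual quartet
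distance, which is as hard as counting $4$-cycles in a graph~\cite{DG}. It would
be interesting to know whether~\eqref{eq:D} also simplifies the $O(n\log n)$
algorithms for triplet distance.

\end{document}
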